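# A short proof of the central limit theorem for Anderson models with time-independent Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan and Garza obtained a central limit theorem for spatial integrals of the parabolic ($d=1$) and hyperbolic ($d=1,2$) Anderson models with time-independent Lévy noise. They use the Poisson fourth moment theorem and spanning-tree estimates for contractions. We deduce the theorem, including the variance asymptotics, from the central limit theorem for i.i.d. variables and one elementary $L^2$ inequality. A single argument covers both equations and both white and colored noise. It needs only a finite variance, and it removes the extra assumptions on the coloring kernel in dimension two.

## 1. Introduction

### Setting

Let $N$ be a Poisson random measure on $\mathbb R^d\times(\mathbb R\setminus\{0\})$ with intensity $dx\,\nu(dz)$, where
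$$m_2=\int z^2\,\nu(dz)<\infty .$$
Let $\widehat N$ be its compensated version. Let $\kappa$ be a finite signed measure on $\mathbb R^d$, with total variation $\|\kappa\|$. The noise is
$$X(\phi)=\int(\phi*\kappa)(x)\,z\,\widehat N(dx,dz).$$
White noise is the case $\kappa=\delta_0$, and colored noise is the case $\kappa\in L^1(\mathbb R^d)$. We consider
$$
\begin{aligned}
&\text{(heat)} && \partial_tu=\tfrac12\Delta u+u\dot X, && u(0,\cdot)=1, && d=1,\\
&\text{(wave)} && \partial_t^2u=\Delta u+u\dot X, && u(0,\cdot)=1,\ \ \partial_tu(0,\cdot)=0, && d\in\{1,2\}.
\end{aligned}
$$
In each case the fundamental solution $G_s$ is a nonnegative, even, integrable function. Its Fourier transform is
$$\mathcal FG_s(\xi)=e^{-s|\xi|^2/2}\quad\text{(heat)},\qquad \mathcal FG_s(\xi)=\frac{\sin(s|\xi|)}{|\xi|}\quad\text{(wave)}.$$
In particular, $\|G_s\|_1$ equals $1$ (heat) or $s$ (wave).

For $\mathbf y=(y_1,\dots,y_n)\in(\mathbb R^d)^n$ and $x\in\mathbb R^d$, write $\mathbf y-x=(y_1-x,\dots,y_n-x)$. For $g\in L^2((\mathbb R^d)^n)$, let $J_n(g)$ be the $n$-fold Wiener–Itô integral of $z_1\cdots z_n\,g(\mathbf y)$ with respect to $\widehat N$. With $y_{n+1}=0$, put
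$$
f_n^t(\mathbf y)=\int_{\substack{s_1,\dots,s_n>0\\ s_1+\dots+s_n<t}}\ \prod_{j=1}^nG_{s_j}(y_{j+1}-y_j)\,d\mathbf s,
\qquad \varphi_n^t=f_n^t*\kappa^{\otimes n}. \tag{1}
$$
As in [1, 2], the *Skorohod solution* is by definition the series
$$u(t,x)=1+\sum_{n\ge1}J_n\big(\varphi_n^t(\cdot-x)\big), \tag{2}$$
provided that it converges in $L^2(\Omega)$. The kernels (1) are those of [1], written in the time increments $s_j=t_{j+1}-t_j$, where $t_{n+1}=t$.

Let $B_R=\{x\in\mathbb R^d:|x|\le R\}$, and set
$$F_R(t)=\int_{B_R}\big(u(t,x)-1\big)\,dx,\qquad \sigma_R^2(t)=\operatorname{Var}F_R(t).$$

**Theorem.** *In the setting above, the following hold.*

**(a)** *The series (2) converges in $L^2(\Omega)$, and $u$ is strictly stationary in $x$.*

**(b)** *For all $t,s>0$, the limit*
$$c(t,s)=\lim_{R\to\infty}R^{-d}\,\mathbb E[F_R(t)F_R(s)]$$
*exists and is finite. The finite-dimensional distributions of $(R^{-d/2}F_R(t))_{t>0}$ converge to those of the centered Gaussian process with covariance $c$.*

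**(c)** *If $m_2>0$ and $\kappa\ne0$, then for every $t>0$ we have $c(t,t)>0$ and*
$$\frac{F_R(t)}{\sigma_R(t)}\xrightarrow{\ d\ }\mathcal N(0,1)\qquad\text{as }R\to\infty .$$

The condition in (c) only excludes the zero noise, for which the quotient is undefined.

### Previous results

Balan and Wang [2] introduced the noise and constructed the solution under Dalang's condition
$$\int_{\mathbb R^d}\frac{|\mathcal F\kappa(\xi)|^2}{1+|\xi|^2}\,d\xi<\infty .$$
Central limit theorems for time-independent *Gaussian* noise are due to Balan and Yuan [3, 4].

Balan and Garza [1, Theorems 1.1 and 1.2] give stationarity, the covariance limit and the convergence in (c) in three cases:

1. $d=1$ and $\kappa=\delta_0$, for both equations;
2. $d=1$ and $\kappa\in L^1$, for both equations;
3. $d=2$ and $\kappa\in L^1$ satisfying Dalang's condition, for the wave equation. Here their central limit theorem also assumes $\kappa\in L^\infty$.

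They take the integrability of the covariance from [3, 4]. They then apply the fourth moment theorems of Döbler, Vidotto and Zheng [5] to the chaos components. The fourth cumulants are bounded by modified contractions, which are estimated using spanning trees chosen differently in each case.

Their theorem is stated under $m_2<\infty$, but the contraction bounds in the proof of [1, Theorem 4.4] contain powers of $m_4=\int z^4\,\nu(dz)$. That proof therefore needs $m_4<\infty$.

Li and Milesis [6, Theorem 1.2] found a simpler argument for one case, the wave equation with $d=1$ and $\kappa=\delta_0$. There $u(t,\cdot)$ is $2t$-dependent, and they apply the Chen–Shao bound for locally dependent sums, which rests on Stein's method. They assume a moment of order $p\in(2,3]$ and a positive limiting variance. In return they obtain a rate of convergence and allow measurable functions of $u$. They do not treat the other cases of [1]. We know of no other treatment of the theorem.

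### What is new

We prove Theorems 1.1 and 1.2 of [1] together, in all cases. The main observation is that each chaos kernel should be measured in $L^1$ in its last variable and in $L^2$ in the others. This norm controls integrals of $u-1$ over arbitrary bounded sets. It is easy to estimate for the kernels (1), and coloring costs only a factor $\|\kappa\|^n$. One inequality, (4) below, then reduces the problem to a sum of i.i.d. variables.

The only limit theorem we use is the classical i.i.d. one. We use no product formula, cumulants, contractions, graphs, Malliavin derivatives or Stein's method, and no result of [1]–[6].

The proof also gives more. It covers $m_4=\infty$, and in $d=2$ it needs neither $\kappa\in L^\infty$ nor Dalang's condition. In particular, it covers the planar wave equation with white noise. It does not give a rate of convergence.

The techniques themselves are standard. Blocks separated by corridors go back to Bernstein [7] and Hoeffding and Robbins [8]. Truncating kernels to obtain finite-range dependence is used, for example, in [9, 10], and locality is the idea behind [6]. Laplace transforms in time are used to estimate Gaussian chaos kernels in [11, 12].

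### Facts about multiple integrals

We write $\|\cdot\|_2$ for the $L^2$ norm on $\Omega$ or on a Euclidean space, $|A|$ for Lebesgue measure, and $\widetilde g$ for the symmetrization of $g$. We need three standard properties.

- **Isometry.** $J_n$ is linear, $J_n(g)$ is centered, integrals of different orders are orthogonal, and
$$\|J_n(g)\|_2^2=n!\,m_2^n\,\|\widetilde g\|_2^2\le n!\,m_2^n\,\|g\|_2^2 .$$
- **Locality.** If $g$ vanishes outside $D^n$, then $J_n(g)$ is measurable with respect to the restriction of $N$ to $D\times(\mathbb R\setminus\{0\})$.
- **Shift invariance.** The joint law of any family of such integrals is unchanged if every kernel $g$ is replaced by $g(\cdot-x)$, with the same $x$.

All three come directly from the construction of the multiple integral [13]. It sends the indicator of $C_1\times\dots\times C_n$, for disjoint sets $C_i$ of finite intensity, to $\prod_i\widehat N(C_i)$, and it is extended by linearity and $L^2$ continuity. See also [14, Chapter 12].

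## 2. A central limit theorem for chaos series

In this section $d\ge1$ is arbitrary. For a measurable function $g$ on $(\mathbb R^d)^n$ and a bounded Borel set $A\subset\mathbb R^d$, define
$$[g]=\int_{\mathbb R^d}\|g(\cdot,a)\|_2\,da,\qquad T_Ag(\mathbf y)=\int_Ag(\mathbf y-x)\,dx .$$
Here $\|g(\cdot,a)\|_2$ is the norm in the first $n-1$ variables. For $n=1$ it means $|g(a)|$.

**Lemma 1.** *If $[g]<\infty$, then $T_Ag$ is defined almost everywhere and $\|T_Ag\|_2\le|A|^{1/2}[g]$.*

*Proof.* We may assume $g\ge0$. Put $p(a)=\|g(\cdot,a)\|_2$. Minkowski's inequality and translation invariance in the first $n-1$ variables give
$$\|T_Ag(\cdot,y_n)\|_2\le\int_Ap(y_n-x)\,dx=(\mathbf 1_A*p)(y_n).$$
By Young's inequality, $\|\mathbf 1_A*p\|_2\le\|\mathbf 1_A\|_2\,\|p\|_1=|A|^{1/2}[g]$. ∎

Call a sequence of kernels $\mathbf g=(g_n)_{n\ge1}$ *admissible* if
$$\|\mathbf g\|_*:=\sum_{n\ge1}\sqrt{n!\,m_2^n}\;[g_n]<\infty .$$
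For admissible $\mathbf g$, set
$$S(\mathbf g,A)=\sum_{n\ge1}J_n(T_Ag_n). \tag{3}$$
By the isometry and Lemma 1, this series converges in $L^2(\Omega)$, and
$$\boxed{\ \|S(\mathbf g,A)\|_2\le\|\mathbf g\|_*\,|A|^{1/2}.\ } \tag{4}$$
Note that $S(\mathbf g,A)$ is linear in $\mathbf g$ and additive in $A$.

**Proposition 2.** *Let $\mathbf g$ be admissible, and let $V_R=|B_R|^{-1/2}S(\mathbf g,B_R)$. Then $\|V_R\|_2$ has a finite limit $\tau$ as $R\to\infty$, and $V_R\xrightarrow{d}\mathcal N(0,\tau^2)$.*

*Proof.* **Step 1: an i.i.d. sum.** Fix $r\ge1$. Let $\mathbf g^r$ be the sequence of truncated kernels $g_n^r=g_n\mathbf 1_{[-r,r]^{dn}}$. Consider the cubes
$$Q_k=(r^2+2r)k+(0,r^2)^d,\qquad k\in\mathbb Z^d,$$
which have side $r^2$ and are separated by corridors of width $2r$.

The enlarged cubes $D_k=Q_k+[-r,r]^d$ are pairwise disjoint, and $T_{Q_k}g_n^r$ vanishes outside $D_k^n$. By locality, the variables $S(\mathbf g^r,Q_k)$ are independent. By shift invariance, they are identically distributed. They are centered, and they have finite variance by (4).

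Let $A_R$ be the union of those $Q_k$ that are contained in $B_R$. The number of these cubes is asymptotic to $|B_R|/(r^2+2r)^d$, so
$$\frac{|A_R|}{|B_R|}\longrightarrow\theta_r:=\Big(\frac r{r+2}\Big)^d\qquad\text{as }R\to\infty .$$
Thus $W_R=|B_R|^{-1/2}S(\mathbf g^r,A_R)$ is a normalized sum of i.i.d. variables. Put $\tau_r=(r^2+2r)^{-d/2}\|S(\mathbf g^r,Q_0)\|_2$. Additivity of variances and the classical central limit theorem give
$$\|W_R\|_2\to\tau_r,\qquad W_R\xrightarrow{d}\mathcal N(0,\tau_r^2)\qquad\text{as }R\to\infty. \tag{5}$$

**Step 2: the error.** We have
$$S(\mathbf g,B_R)-S(\mathbf g^r,A_R)=S(\mathbf g-\mathbf g^r,A_R)+S(\mathbf g,B_R\setminus A_R).$$
Applying (4) to each term on the right gives
$$\limsup_{R\to\infty}\|V_R-W_R\|_2\le\varepsilon_r:=\|\mathbf g-\mathbf g^r\|_*+\|\mathbf g\|_*\sqrt{1-\theta_r}. \tag{6}$$
As $r\to\infty$, we have $\theta_r\to1$, and $\|\mathbf g-\mathbf g^r\|_*\to0$ by dominated convergence. Hence $\varepsilon_r\to0$.

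**Step 3: conclusion.** By (5) and (6), the upper and lower limits of $\|V_R\|_2$ both lie within $\varepsilon_r$ of $\tau_r$, for every $r$. So they have a common finite value $\tau$, and $\tau_r\to\tau$. For real $\alpha$, (5) and (6) also give
$$\limsup_{R\to\infty}\big|\mathbb Ee^{i\alpha V_R}-e^{-\alpha^2\tau^2/2}\big|\le|\alpha|\,\varepsilon_r+\big|e^{-\alpha^2\tau_r^2/2}-e^{-\alpha^2\tau^2/2}\big| .$$
The right side tends to $0$ as $r\to\infty$. ∎

## 3. The Anderson kernels are admissible

**Lemma 3.** *For every $t>0$,*
$$\sum_{n\ge1}\sqrt{n!\,m_2^n}\,\big([\varphi_n^t]+\|\varphi_n^t\|_2\big)<\infty .$$

*Proof.* For $\lambda\ge1$, let $U_\lambda=\int_0^\infty e^{-\lambda s}G_s\,ds\ge0$. Its Fourier transform is given below. The $L^1$ norm is the value of the transform at $0$, and the $L^2$ norm comes from Plancherel's theorem.

| Equation | $\mathcal FU_\lambda(\xi)$ | $\Vert U_\lambda\Vert_1$ | $\Vert U_\lambda\Vert_2^2$ |
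|---|---|---|---|
| heat, $d=1$ | $(\lambda+\xi^2/2)^{-1}$ | $\lambda^{-1}$ | $(2\lambda)^{-3/2}$ |
| wave, $d=1$ | $(\lambda^2+\xi^2)^{-1}$ | $\lambda^{-2}$ | $(4\lambda^3)^{-1}$ |
| wave, $d=2$ | $(\lambda^2+\lvert\xi\rvert^2)^{-1}$ | $\lambda^{-2}$ | $(4\pi\lambda^2)^{-1}$ |

In every case, both $\|U_\lambda\|_1$ and $\|U_\lambda\|_2$ are at most $\lambda^{-3/4}$.

On the domain of integration in (1) we have $1\le e^{\lambda(t-s_1-\dots-s_n)}$. Therefore
$$0\le f_n^t(\mathbf y)\le e^{\lambda t}\prod_{j=1}^nU_\lambda(y_{j+1}-y_j).$$
Integrating in the order $y_1,y_2,\dots,y_n$, we obtain
$$[f_n^t]\le e^{\lambda t}\,\|U_\lambda\|_2^{n-1}\|U_\lambda\|_1,\qquad\|f_n^t\|_2\le e^{\lambda t}\,\|U_\lambda\|_2^n .$$

Both $[\,\cdot\,]$ and $\|\cdot\|_2$ are invariant under all translations of $(\mathbb R^d)^n$. By Minkowski's inequality, convolution with $\kappa^{\otimes n}$ therefore multiplies each of them by at most $\|\kappa\|^n$.

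Now take $\lambda=n$ and use $n!\le n^n$. The $n$-th term of the series is at most
$$2\big(e^t\,\|\kappa\|\,\sqrt{m_2}\;n^{-1/4}\big)^n,$$
which is summable. ∎

## 4. Proof of the Theorem

**(a)** By Lemma 3 and the isometry, the series (2) converges in $L^2(\Omega)$, uniformly in $x$. Stationarity follows from shift invariance.

**(b)** Translations are continuous in $L^2$, so each term of (2) is a continuous function of $x$ with values in $L^2(\Omega)$. By uniform convergence we may integrate (2) over $B_R$ term by term. The bounded linear map $J_n$ commutes with the integral, so
$$F_R(t)=S(\boldsymbol\varphi^t,B_R),\qquad\text{where }\boldsymbol\varphi^t=(\varphi_n^t)_{n\ge1}.$$

By Lemma 3, every finite linear combination of the sequences $\boldsymbol\varphi^t$ is admissible. Proposition 2 for $\boldsymbol\varphi^t\pm\boldsymbol\varphi^s$ shows, by polarization, that $c(t,s)$ exists and is finite. Proposition 2 for $\sum_ib_i\boldsymbol\varphi^{t_i}$ then gives
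$$R^{-d/2}\sum_ib_iF_R(t_i)\xrightarrow{d}\mathcal N\Big(0,\ \sum_{i,j}b_ib_j\,c(t_i,t_j)\Big)$$
for all real $b_i$. By the Cramér–Wold device, this proves (b).

**(c)** By (b), it remains to show that $c(t,t)>0$. We use the second chaos, which works even when $\kappa$ has total mass zero.

The kernel $\varphi=\varphi_2^t$ is integrable, so
$$h(w)=\int_{\mathbb R^d}\varphi(a+w,a)\,da$$
defines a function in $L^1(\mathbb R^d)$. By (1),
$$\mathcal Fh(\xi)=\mathcal F\varphi(\xi,-\xi)=|\mathcal F\kappa(\xi)|^2\int_0^t\|G_{t-s}\|_1\Big(\int_0^s\mathcal FG_v(\xi)\,dv\Big)ds .$$
Let $\xi\ne0$. For the heat equation the inner integral is positive. For the wave equation it equals $(1-\cos(s|\xi|))/|\xi|^2$, which is positive for almost every $s$. Since $\mathcal F\kappa$ is continuous and not identically zero, it follows that $h\ne0$.

The function $\mathcal Fh$ is even, so $h$ is even. Hence, for almost every $w$,
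$$\int_{\mathbb R^d}\widetilde\varphi(a+w,a)\,da=\tfrac12\big(h(w)+h(-w)\big)=h(w).$$

By orthogonality and the isometry, $\sigma_R^2(t)\ge2m_2^2\,\|T_{B_R}\widetilde\varphi\|_2^2$. Substitute $y_2=Rb$, $y_1=Rb+w$ and $x=Rb-a$, and keep only $|b|<1$. This gives
$$\frac{\sigma_R^2(t)}{R^d}\ge2m_2^2\int_{|b|<1}\int_{\mathbb R^d}\Big(\int_{|a-Rb|\le R}\widetilde\varphi(a+w,a)\,da\Big)^2dw\,db .$$
The ball $\{a:|a-Rb|\le R\}$ contains $B_{(1-|b|)R}$, so the innermost integral tends to $h(w)$ for almost every $w$. By Fatou's lemma,
$$c(t,t)\ge2m_2^2\,|B_1|\,\|h\|_2^2>0 .$$
This completes the proof. ∎

## References

1. R. M. Balan and J. Garza, *Chaotic CLT using Poisson Fourth Moment Theorem and Graph Theory*, arXiv:2610.27299 (2026).
2. R. M. Balan and J. Wang, *SPDEs with time-independent Lévy colored noise*, arXiv:2604.24914 (2026).
3. R. M. Balan and W. Yuan, *Spatial integral of the solution to hyperbolic Anderson model with time-independent noise*, arXiv:2201.02319 (2022).
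4. R. M. Balan and W. Yuan, *Central limit theorems for heat equation with time-independent noise: the regular and rough cases*, arXiv:2205.13105 (2022).
5. C. Döbler, A. Vidotto and G. Zheng, *Fourth moment theorems on the Poisson space in any dimension*, Electron. J. Probab. 23 (2018).
6. R. Li and D. Milesis, *Gaussian fluctuations of measurable observables of stochastic partial differential equations*, arXiv:2612.17288 (2026).
7. S. Bernstein, *Sur l'extension du théorème limite du calcul des probabilités aux sommes de quantités dépendantes*, Math. Ann. 97 (1927), 1–59.
8. W. Hoeffding and H. Robbins, *The central limit theorem for dependent random variables*, Duke Math. J. 15 (1948), 773–780.
9. S. Bai and M. S. Taqqu, *Multivariate limits of multilinear polynomial-form processes with long memory*, arXiv:1304.5209 (2013).
10. F. Kong and H. Wang, *A functional Breuer–Major theorem with Poisson noise and a sharp regularity condition*, arXiv:2510.26216.
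11. R. M. Balan, L. Chen and X. Chen, *Exact asymptotics of the stochastic wave equation with time-independent noise*, arXiv:2007.10203 (2020).
12. X. Chen, A. Deya, J. Song and S. Tindel, *Solving the hyperbolic Anderson model 1: Skorohod setting*, arXiv:2112.04954 (2021).
13. K. Itô, *Spectral type of the shift transformation of differential processes with stationary increments*, Trans. Amer. Math. Soc. 81 (1956), 253–263.
14. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
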